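\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\us}{\chi_{\mathrm{us}}}
\newcommand{\rn}[1]{\chi_{#1\textrm{-vr}}}
\newcommand{\lvr}{\rn{\ell}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Vertex Rankings of Sparse Graphs:\\ Bounded Expansion and Topological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\ell$-vertex ranking is a coloring of a graph by integers in which the highest color on every path of length at most $\ell$ appears only once on that path. We prove that in every graph family of bounded expansion, $O(\log n/\log^{(s)}n)$ colors suffice for the $n$-vertex graphs, where $\log^{(s)}$ is the $s$-fold iterated logarithm and $s$ bounds the weak $\lfloor \ell/2\rfloor$-coloring number. For every proper family closed under topological minors we determine the required number of colors up to a constant factor. It is $\Theta(\log n/\log^{(\tau)}n)$ for every fixed $\ell\ge2$, where $\tau$ is the first level of an explicit hierarchy of graphs that the family does not contain. For example, $\tau=t-1$ for graphs with no subdivision of $K_t$. We also show that a family closed under subgraphs needs only $n^{o(1)}$ colors for every $\ell$ if and only if it is nowhere dense.
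\end{abstract}

\section{Introduction}

A \emph{vertex ranking} of a graph is a coloring of its vertices by positive integers such that every path has exactly one vertex of highest color. The least possible number of colors equals the treedepth of the graph, and it can be of order $\sqrt n$ for a planar graph on $n$ vertices. Karpas, Neiman and Smorodinsky \cite{KNS15} discovered that far fewer colors are needed when the condition is imposed on short paths only.

\begin{definition}
An \emph{$\ell$-vertex ranking} of a graph $G$ with $q$ colors is a function $\varphi:V(G)\to[q]$ such that every path of length at most $\ell$ has exactly one vertex of highest color. Equivalently, every such path between two distinct vertices of the same color contains a vertex of a higher color. The least such $q$ is the \emph{$\ell$-vr-number} $\lvr(G)$. A $2$-vertex ranking is also called a \emph{us-coloring} (unique-superior coloring), and $\us(G)=\rn{2}(G)$ is the \emph{us-number}. For a family $\cG$, let $\lvr(\cG,n)$ be the largest $\ell$-vr-number of a graph in $\cG$ with at most $n$ vertices.
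\end{definition}

The results of \cite{KNS15} show two very different kinds of behavior. The worst-case us-number of trees is $\Theta(\log n/\log\log n)$, and graphs excluding a fixed minor have $\ell$-vr-number $O(\ell\log n)$. On the other hand, a $2$-degenerate graph can have us-number $\Omega(n^{1/3})$.

Both sides have since been sharpened. Bose, Dujmovi\'c, Javarsineh and Morin \cite{BDJM20} proved, for fixed $\ell\ge2$, the tight bounds $\Theta(\log n/\log^{(t+1)}n)$ for graphs of treewidth $t$ and $\Theta(\log n/\log^{(3)}n)$ for planar graphs. Using product structure theorems, they also obtained sublogarithmic bounds for graphs of bounded genus, apex-minor-free graphs and $k$-planar graphs. Iacono, Micek, Morin and Reed \cite{IMMR24} proved that graphs of bounded degeneracy have us-number $O(n^{1/3}\log n)$, and gave polynomial bounds for larger $\ell$. Graphs of bounded degree were studied in \cite{ADK19}.

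This leaves three questions. Which property of a sparse family makes its $\ell$-vr-number sublogarithmic? What determines the number of iterated logarithms? And where does polynomial growth begin?

\subsection{Related Notions of Coloring}

Every us-coloring is a star coloring, and every proper coloring of the $\ell$-th power of a graph is an $\ell$-vertex ranking. Closer to our subject are \emph{centered colorings} and the \emph{weak coloring numbers} of Kierstead and Yang \cite{KY03}, which also give local versions of treedepth. Each of them is bounded exactly on the families of bounded expansion \cite{NO12,Zhu09}. These families include all those that exclude a minor or a topological minor, as well as $k$-planar graphs and graphs of bounded queue or stack number \cite{NOW12}. The $\ell$-vr-number behaves differently, since it is unbounded already on trees.

Hodor, La, Micek and Rambaud \cite{HLMR26} showed that, in minor-closed families, the growth of these two parameters with the radius is governed by a recursive hierarchy of graphs, through a parameter called rooted $2$-treedepth. A similar hierarchy appears below. Gajarsk\'y and McCarty \cite{GM24} use the term vertex ranking for a different object, obtained by repeatedly peeling off vertices that have few disjoint short paths to the remaining ones. We use essentially their peeling as the base of an induction.

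\subsection{Our Results}

We first show that bounded expansion alone forces a sublogarithmic bound. For every such family $\cG$ and every $\ell\ge2$,
\[
\lvr(\cG,n)=O\big(\log n/\log^{(s)}n\big),
\]
where $s$ bounds the weak $\lfloor\ell/2\rfloor$-coloring number of the family (Theorem~\ref{thm:be}). In particular, the $d$-degenerate graphs in any family of bounded expansion have us-number $O(\log n/\log^{(d+1)}n)$, which is best possible for every $d$. The proof is short and uses no tree decompositions.

Our second result finds the exact order of growth for every proper family closed under topological minors (Theorem~\ref{thm:class}). It is always $\Theta(\log n/\log^{(\tau)}n)$, for an integer $\tau$ that does not depend on $\ell\ge2$ and has an explicit description. For graphs with no subdivision of $K_t$ we get $\Theta(\log n/\log^{(t-1)}n)$. To our knowledge, no sublogarithmic bound was known for these graphs for general $t$, even when $\ell=2$. Minor-closed families are a special case, so the theorem contains the bounds of \cite{BDJM20} for planar graphs, bounded genus and bounded treewidth. Its proof uses neither product structure nor the structure theory of excluded minors or topological minors.

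Finally, we locate the start of polynomial growth (Theorem~\ref{thm:nd}). A family closed under subgraphs is either nowhere dense, and then $\lvr(\cG,n)=n^{o(1)}$ for all $\ell$, or it satisfies $\lvr(\cG,n)=\Omega(\sqrt n)$ for some $\ell$.

We do not determine the best number of logarithms for every individual family of bounded expansion. Unlike $\tau$, that number can grow with $\ell$ (Remark~\ref{rem:sharp}).

\section{Preliminaries}

Graphs are finite and simple, and the length of a path is its number of edges. We write $\log x=\max\{1,\log_2x\}$, $\log^{(0)}x=x$ and $\log^{(i+1)}x=\log\log^{(i)}x$. A \emph{subdivision} of a graph is obtained by replacing its edges with internally disjoint paths, and the original vertices are its \emph{branch vertices}. It is a \emph{$p$-short} subdivision if all these paths have length at most $p$. A graph is a \emph{topological minor} of $G$ if one of its subdivisions is a subgraph of $G$. A family is \emph{proper} if it does not contain all graphs.

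\begin{definition}
Let the vertices of $G$ be linearly ordered. For a vertex $u$, let $W_r(u)$ be the set of vertices $x$ for which some path of length at most $r$ from $u$ to $x$ has $x$ as its largest vertex. In particular $u\in W_r(u)$. The \emph{weak $r$-coloring number} $\wcol_r(G)$ is the minimum of $\max_u|W_r(u)|$ over all orderings.
\end{definition}

Note that $\wcol_1(G)$ is the degeneracy of $G$ plus one. By a theorem of Zhu \cite{Zhu09}, a family has \emph{bounded expansion} if and only if $\wcol_r$ is bounded on it for every $r$, and the reader may take this as the definition. A family is \emph{nowhere dense} if for every $p$ there is an $m$ such that none of its graphs contains a $p$-short subdivision of $K_m$. The \emph{density} of a graph is its number of edges divided by its number of vertices. We use three known results.

\begin{theorem}[\cite{Mad67}]\label{thm:mader}
For every $m$ there is a $d$ such that every graph of density greater than $d$ contains a subdivision of $K_m$.
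\end{theorem}

\begin{theorem}[\cite{Dvo13,GKR18}]\label{thm:wcol}
For all $r$ and $d$ there is a $c$ such that every graph $G$ with $\wcol_r(G)>c$ contains a $2r$-short subdivision of a graph of density greater than $d$.
\end{theorem}

\begin{theorem}[\cite{NO11}]\label{thm:ndwcol}
In a nowhere dense family, the $n$-vertex graphs satisfy $\wcol_r(G)\le n^{o(1)}$ for every fixed $r$.
\end{theorem}

The next proposition assigns a \emph{height} to every vertex. It plays the role that the logarithm of the size of a subtree plays in a rooted tree.

\begin{proposition}\label{prop:height}
Let $G$ be an ordered graph on $n$ vertices with $|W_r(u)|\le s$ for all $u$. There is a function $h:V(G)\to[0,\log_2(2n)]$ such that for every vertex $x$ and real number $\alpha$, at most $2s\cdot2^{h(x)-\alpha}$ vertices $u\ne x$ satisfy both $x\in W_r(u)$ and $h(u)\ge\alpha$.
\end{proposition}

\begin{proof}
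Going through the vertices in increasing order, define
\[
w(x)=1+\frac1{2s}\sum_{u\ne x:\ x\in W_r(u)}w(u).
\]
Summing over $x$ gives $\sum_xw(x)\le n+\frac12\sum_uw(u)$, so $1\le w(x)\le2n$. Put $h=\log_2w$. Each of the vertices in question contributes at least $2^\alpha$ to a sum that is smaller than $2s\,w(x)$.
\end{proof}

\begin{proposition}\label{prop:subdiv}
If $G'$ is a $p$-short subdivision of $G$, then $\lvr(G)\le\rn{(\ell+2)p}(G')$.
\end{proposition}

\begin{proof}
Assign every branch vertex to itself, and the interior of every subdivided edge to one of its two ends. Given an $(\ell+2)p$-vertex ranking of $G'$, color $v\in V(G)$ with the highest color of a vertex assigned to $v$. Suppose the ends of a nontrivial path of length at most $\ell$ in $G$ both have the highest color on that path. The two vertices of $G'$ that supply this color are then joined by a path of length at most $(\ell+2)p$ that has no higher color, a contradiction.
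\end{proof}

\section{Graph Families of Bounded Expansion}

In this section we bound the $\ell$-vr-number in terms of two weak coloring numbers. Only the one of smaller radius affects the order of growth.

\begin{theorem}\label{thm:be}
Let $\ell\ge2$, and let $G$ be a graph on $n$ vertices with $\wcol_{\lfloor\ell/2\rfloor}(G)\le s$ and $\wcol_{2\ell+1}(G)\le c$. Then
\[
\lvr(G)\le C\cdot\frac{\log n}{\log^{(s)}n},
\]
where $C$ depends only on $s$ and $c$. Moreover, $\lvr(G)=O(cs^3\log n)$ with an absolute constant.
\end{theorem}

The idea is as follows. The color of a vertex $u$ will be its height, scaled down by a large factor, plus an offset. Vertices of $W_{\lfloor\ell/2\rfloor}(u)$ that are much higher than $u$ then get higher colors than $u$. Those of nearly the same height create few conflicts, and the offset resolves them. Only intermediate height differences cause trouble. There are at most $s-1$ nonzero differences, so among $s$ disjoint choices for the meaning of ``intermediate'', at least one is free of trouble at $u$.

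Put $r=\lfloor\ell/2\rfloor$ and $\beta=7cs^3$. Order $G$ so that $|W_r(u)|\le s$ for all $u$, and let $h$ be given by Proposition~\ref{prop:height}.

\begin{lemma}\label{lem:types}
Let $\lambda>0$, let $L_1,\dots,L_p$ be nonnegative integers, and put $M_j=\beta2^{L_j}$. Suppose that every vertex $u$ has a \emph{type} $j\in[p]$ such that every $x\in W_r(u)$ satisfies
\[
h(x)-h(u)\le L_j\qquad\text{or}\qquad h(x)-h(u)\ge\lambda M_j .
\]
Then $\lvr(G)\le p\,\big(\log_2(2n)/\lambda+\max_jM_j+1\big)$.
\end{lemma}

\begin{proof}
We use the clusters $C_x=\{u:x\in W_r(u)\}$ of \cite{GKS17}. Every vertex lies in at most $s$ clusters, and every vertex of $C_x$ is joined to $x$ by a path of length at most $r$ inside $C_x$. Two clusters \emph{touch} if they intersect or are joined by an edge.

Take a second ordering $\prec$ that witnesses $\wcol_{2\ell+1}(G)\le c$, and let $z(x)$ be the $\prec$-largest vertex of $C_x$. Write $x\to x'$ if $C_x$ and $C_{x'}$ touch and $z(x)\preceq z(x')$. In that case $C_x\cup C_{x'}$ contains a path of length at most $4r+1\le2\ell+1$ from $z(x)$ to $z(x')$, and $z(x')$ is its $\prec$-largest vertex. So for a given $x$ there are at most $c$ possibilities for $z(x')$, and at most $cs$ for $x'$.

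For a vertex $u$ of type $j$, call $x\in W_r(u)$ \emph{near $u$} if $h(x)-h(u)\le L_j$. By Proposition~\ref{prop:height}, a vertex $x$ is near at most $1+2s2^{L_j}\le3s2^{L_j}$ vertices of type $j$. Two distinct vertices $u,u'$ of type $j$ \emph{conflict} if there are $x$ near $u$ and $x'$ near $u'$ whose clusters touch. Orient the conflict from $u$ to $u'$ if $x\to x'$, and from $u'$ to $u$ otherwise. All out-degrees are at most $s\cdot cs\cdot3s2^{L_j}$. Hence the conflict graph of type $j$ is $6cs^32^{L_j}$-degenerate, and it has a proper coloring $\gamma$ by residues modulo $M_j$.

For $u$ of type $j$, let $\psi(u)$ be the least integer that is at least $h(u)/\lambda$ and congruent to $\gamma(u)$ modulo $M_j$. Color $u$ by the pair $(\psi(u),j)$, and order the pairs lexicographically. The number of colors is as claimed. If $x\in W_r(u)$ is not near $u$, then
\begin{equation}\label{eq:far}
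\psi(x)\ge h(x)/\lambda\ge h(u)/\lambda+M_j>\psi(u).
\end{equation}

Suppose that a path $P$ of length at most $\ell$ has distinct ends $u,u'$ of the same color, and contains no higher color. Let $Q$ and $Q'$ consist of the vertices at most $r$ steps along $P$ from $u$ and from $u'$, respectively, and let $x$ and $x'$ be their largest vertices in the first ordering. Then $Q\subseteq C_x$ and $Q'\subseteq C_{x'}$. Since $Q\cup Q'=V(P)$, these clusters touch. By \eqref{eq:far}, $x$ is near $u$ and $x'$ is near $u'$. So $u$ and $u'$ conflict, and therefore $\psi(u)\ne\psi(u')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:be}]
For the second bound, apply Lemma~\ref{lem:types} with $p=1$, $L_1=1$ and $\lambda=1/M_1$. Its hypothesis then holds trivially.

For the first bound we may assume that $s\ge2$, as otherwise $G$ has no edges. We may also assume that $\log^{(s)}n\ge6\beta$, as otherwise $n$ is bounded. Put
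\[
\lambda=\big\lfloor\log^{(s)}n/(6\beta)\big\rfloor,\qquad L_s=0,\qquad L_{j-1}=\lambda M_j\quad(j=s,\dots,2).
\]
The $s$ open intervals $(L_j,\lambda M_j)$ are pairwise disjoint and do not contain $0$. For every vertex $u$, one of them contains none of the numbers $h(x)-h(u)$ with $x\in W_r(u)$. Its index is the type of $u$.

It remains to bound $M_1$, the largest of the $M_j$. We claim that $M_j\le(\log^{(j)}n)^{1/3}$ for $j=s-1,\dots,1$. First,
\[
M_{s-1}=\beta2^{\lambda\beta}\le2^{2\lambda\beta}\le(\log^{(s-1)}n)^{1/3}.
\]
Suppose that the claim holds for some $j$ with $2\le j\le s-1$, and put $y=\log^{(j)}n\ge27$. Since $M_j\ge\max\{\beta,2\lambda\}$,
\[
M_{j-1}=\beta2^{\lambda M_j}\le2^{M_j^2}\le2^{y^{2/3}}\le2^{y/3}=(\log^{(j-1)}n)^{1/3}.
\]
Thus $M_1\le(\log n)^{1/3}$, and Lemma~\ref{lem:types} with $p=s$ gives the result.
\end{proof}

\section{Graph Families Excluding a Topological Minor}

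We now find the exact number of logarithms for families closed under topological minors. It is determined by the following graphs, a variant of the lower bound construction of \cite{BDJM20}.

\begin{definition}
For a graph $A$ and an integer $k\ge1$, define rooted graphs $B_i(A,k)$ as follows. The graph $B_0(A,k)$ is a single vertex. To form $B_{i+1}(A,k)$, take a new root and $k$ disjoint copies of $A$, and join the root to all vertices of these copies. Then, for each vertex $b$ of these copies, take $k$ new copies of $B_i(A,k)$ and join $b$ to their roots.

Let $F_1(k)$ be the complete $k$-ary tree of height $k$, and let $F_{t+1}(k)=B_k(F_t(k),k)$.
\end{definition}

Every block of $F_{t+1}(k)$ is either an edge or a copy of $F_t(k)$ with a universal vertex added. By induction, $F_t(k)$ has treewidth $t$ and contains both $K_{t+1}$ and $K_{t,k}$. So for a proper family $\cG$ closed under topological minors we may define
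\[
\tau(\cG)=\min\{t\ge1:\ F_t(k)\notin\cG\text{ for some }k\}.
\]

\begin{theorem}\label{thm:class}
Let $\cG$ be a proper family that is closed under topological minors and contains a nonempty graph. Then for every fixed $\ell\ge2$,
\[
\lvr(\cG,n)=\Theta\left(\frac{\log n}{\log^{(\tau(\cG))}n}\right).
\]
\end{theorem}

When $\tau(\cG)=1$ this says that the $\ell$-vr-number is bounded. The theorem follows at once from the next two statements.

\begin{theorem}\label{thm:upper}
For fixed $t,k\ge1$ and $\ell\ge2$, every graph $G$ on $n$ vertices that contains no subdivision of $F_t(k)$ has $\lvr(G)=O(\log n/\log^{(t)}n)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For fixed $t\ge1$ and every $n$, there is a graph on at most $n$ vertices that is a subgraph of some $F_t(k)$ and has us-number $\Omega(\log n/\log^{(t+1)}n)$.
\end{theorem}

\begin{corollary}
Fix $\ell\ge2$ and $t\ge3$. The graphs with no subdivision of $K_t$ have worst-case $\ell$-vr-number $\Theta(\log n/\log^{(t-1)}n)$. For fixed $s$ and $m$, the graphs with no subdivision of $K_{s,m}$ have $\ell$-vr-number $O(\log n/\log^{(s)}n)$.
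\end{corollary}

\begin{proof}
The graph $F_{t-1}(k)$ contains $K_t$, while $F_1(k),\dots,F_{t-2}(k)$ have treewidth at most $t-2$ and so contain no subdivision of $K_t$. The graph $F_s(m)$ contains $K_{s,m}$.
\end{proof}

Here is an outline of the proof of Theorem~\ref{thm:upper}. We first add edges to $G$ until any two vertices joined by many disjoint short paths are adjacent, and show that the graph stays sparse. Next we define sets $T_s(Y)\subseteq Y$, whose vertices are starting points for growing a subdivision of $F_s(k)$. Finally we color a set $Y$ with $T_s(Y)=\emptyset$ by induction on $s$. If its heights span a range $L$, we cut this range into windows of length about $\log L$. The vertices that are far from all higher windows can share one small palette. The others are covered by neighborhoods of single vertices, and inside a neighborhood $s$ drops by one. The use of distance layers to reduce a parameter at the price of one logarithm comes from \cite{BDJM20}, where the layers are taken in a chordal supergraph. The added edges take the place of chordality.

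Until the end of Section~\ref{sec:upper} we fix $t,k,\ell$ and $G$ as in Theorem~\ref{thm:upper}, and put $R=2\ell+1$. By Theorem~\ref{thm:mader} there is an integer $d\ge1$, depending only on $t$ and $k$, such that every topological minor of $G$ has density at most $d$.

\subsection{Saturating the graph}

In an ordered graph, let $P$ be a path of length between $1$ and $R$ that starts at its largest vertex $v$. We call $P-v$ a \emph{petal} at $v$. Suppose that $|W_{2R}(v)|\le c$ for all $v$. Then every vertex has fewer than $c$ larger neighbors. More generally, consider $m$ nontrivial paths of length at most $R$ that start at $v$ and are otherwise disjoint. At least $m-c$ of them give petals at $v$, because the largest vertex of each path lies in $W_R(v)$.

A \emph{request} consists of a vertex $v$, called its \emph{top}, and a family of pairwise disjoint petals at $v$.

\begin{lemma}\label{lem:reserve}
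Let a graph be ordered so that $|W_{2R}(v)|\le c$ for all $v$. Consider a collection of requests in which every vertex is the top of at most $\kappa$ requests, and every request has at least $c\kappa qR$ petals. Then we can \emph{reserve} $q$ petals from each request so that all reserved petals are pairwise disjoint.
\end{lemma}

\begin{proof}
Serve the requests in decreasing order of their tops, one petal at a time. Suppose that a request with top $v$ needs another petal. If a petal already reserved at some $x\ge v$ meets a petal at $v$, then $x\in W_{2R}(v)$. Fewer than $c\kappa q$ petals have been reserved at vertices of $W_{2R}(v)$, and together they have fewer than $c\kappa qR$ vertices. So some petal of the request avoids all reserved petals.
\end{proof}

Two vertices are \emph{$f$-linked} if they are joined by $f$ internally disjoint paths of length between $2$ and $R$. Let $G^+$ be a supergraph of $G$ on the same vertex set, and call its edges outside $G$ \emph{new}. We say that $G^+$ is \emph{$f$-legal} if the ends of every new edge are $f$-linked in $G^+$.

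Suppose that $G^+$ is $f$-legal and ordered so that $|W_{2R}(v)|\le c$ for all $v$. For each new edge, fix $f$ such paths between its ends. The interiors of at least $f-c$ of them are petals at the smaller end. We call these petals the \emph{detours} of the edge.

\begin{observation}\label{ob:replace}
Let $Q$ be a subgraph of $G^+$. Suppose that some of the new edges have one chosen detour each, and that the chosen detours are disjoint from each other and from $Q$. Starting from $Q$, repeatedly replace an edge that has a chosen detour by the path through that detour. This process ends with a subdivision of $Q$ in which no edge has a chosen detour.
\end{observation}

Indeed, every edge introduced by a replacement has an end that was not present before. So an edge that has been replaced never returns, and no detour is used twice.

Adding edges between highly connected pairs is familiar from treewidth algorithms \cite{Bod96}. In the next lemma the added edges may themselves be used to link further pairs, to any depth. It is important that $c$ does not depend on $f$.

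\begin{lemma}\label{lem:saturate}
There is an integer $c$, depending only on $d$ and $\ell$, with the following property. For every $f\ge16R(c+1)^2$, the graph $G$ has an $f$-legal supergraph $G^*$ such that $\wcol_{2R}(G^*)\le c$ and any two vertices that are $f$-linked in $G^*$ are adjacent in $G^*$.
\end{lemma}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:wcol} for radius $2R$ and density $2d$. Then $\wcol_{2R}(G)\le c$, so we can choose an edge-maximal $f$-legal supergraph $G^*$ with $\wcol_{2R}(G^*)\le c$. Suppose that two nonadjacent vertices $x,y$ are $f$-linked in $G^*$. Then $G^+=G^*+xy$ is $f$-legal. Take an optimal ordering of $G^*$ and move $x$ to the top. This orders $G^+$ so that $|W_{2R}(v)|\le c'=c+1$ for all $v$.

By maximality $\wcol_{2R}(G^+)>c$. Hence $G^+$ contains a $4R$-short subdivision $Q$ of a graph $\Gamma$ with $\nu$ vertices and $m>2d\nu$ edges. Note that $|V(Q)|\le\nu+(4R-1)m\le4Rm$.

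Call a new edge \emph{blocked} if at least $f/2$ of its detours meet $Q$. If a vertex $z$ lies in a detour of an edge, then both ends of that edge are in $W_R(z)$. So $z$ lies in detours of at most $c'^2$ edges, and the number of blocked edges is at most
\[
\frac{4Rm\cdot c'^2}{f/2}\le\frac m2 .
\]
Every other new edge has at least $f/2-c'\ge c'^2R$ detours that avoid $Q$. Regard them as a request, whose top is the smaller end of the edge. Lemma~\ref{lem:reserve}, with $\kappa=c'$ and $q=1$, gives pairwise disjoint detours for all new edges that are not blocked.

By Observation~\ref{ob:replace} we obtain a subdivision of $\Gamma$ in which every new edge is blocked. Discard the at most $m/2$ subdivided edges that contain a blocked edge. What remains is a subdivision in $G$ of a graph with $\nu$ vertices and at least $m/2>d\nu$ edges, contrary to the choice of $d$.
\end{proof}

From now on $c$ is the constant of Lemma~\ref{lem:saturate}, and
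\[
\kappa=2kt(kc)^t+c,\qquad f=\max\{16R(c+1)^2,\ c\kappa kR+c\}.
\]
We fix $G^*$ as in that lemma, with an ordering in which $|W_{2R}(v)|\le c$ for all $v$. We write $V=V(G^*)$. Let $N(x)$ be the set of neighbors of $x$ in $G^*$, and let $N^-(x)$ be the set of those that are smaller than $x$.

\subsection{Finding a subdivision}

An \emph{$(m,r)$-fan} from $v$ to a set $Y$ is a family of $m$ paths of length between $1$ and $r$ that start at $v$, end in $Y$, and are disjoint except for $v$. An \emph{$m$-fan} is an $(m,2\ell)$-fan. For $Y\subseteq V$, let $Y^\circ$ be the set of vertices of $Y$ that have an $f$-fan to $Y$ in $G^*$.

\begin{definition}\label{def:T}
For $s\ge1$ and $Y\subseteq V$ we define sets $Y=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_k$, and we put $T_s(Y)=Y_k$. If $s=1$, let $Y_{i+1}=Y_i^\circ$. If $s\ge2$, call $x\in Y_i^\circ$ an \emph{apex} of step $i$ if
\[
\big|T_{s-1}\big(Y_i^\circ\cap N^-(x)\big)\big|\ge f .
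\]
To form $Y_{i+1}$, start with the apexes of step $i$. Then, as long as possible, add a vertex of $Y_i^\circ$ that has an $f$-fan in $G^*$ to the current set.
\end{definition}

Clearly $T_s(Y)\subseteq Y$. Every step of the definition is monotone, so by induction $Y\subseteq Y'$ implies $T_s(Y)\subseteq T_s(Y')$.

\begin{lemma}\label{lem:extract}
$T_t(V)=\emptyset$.
\end{lemma}

\begin{proof}
We assume that $v_0\in T_t(V)$ and find a subdivision of $F_t(k)$ in $G$.

\emph{Reserving petals.} Consider the recursion tree of Definition~\ref{def:T}, whose nodes we call \emph{contexts}. The root is $(t,V)$. A context $(s,Y)$ with $s\ge2$ has a child $(s-1,Y_i^\circ\cap N^-(x))$ for each $0\le i<k$ and each $x\in Y_i^\circ$. Different nodes count as different contexts even if their sets coincide. A vertex has fewer than $c$ larger neighbors, so it lies in the sets of at most $(kc)^j$ contexts of depth $j$, and of at most $t(kc)^t$ contexts in all.

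For every context $(s,Y)$ and every $0\le i<k$ we make the following requests.
\begin{itemize}
\item[(a)] Each $v\in Y_i^\circ$ requests the petals given by an $f$-fan from $v$ to $Y_i$.
\item[(b)] If $s\ge2$, each apex $v$ of step $i$ requests the one-vertex petals formed by the vertices of $T_{s-1}(Y_i^\circ\cap N^-(v))$. Each other vertex $v\in Y_{i+1}$ requests the petals given by an $f$-fan from $v$ to $Y_{i+1}$.
\end{itemize}
In addition, the smaller end of every new edge requests the detours of that edge. Every vertex is the top of at most $\kappa$ requests, and every request has at least $f-c$ petals. By Lemma~\ref{lem:reserve} we can reserve $k$ petals from each request, all pairwise disjoint.

\emph{Growing the subdivision in $G^*$.} For a context $(s,Y)$ and a vertex $v\in T_s(Y)$, we describe how to grow from $v$ a subdivision of $F_s(k)$ whose branch vertices lie in $Y$. The procedure moves only through reserved petals of this context and its descendants. We check afterwards that it never visits a vertex twice.

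Let $s=1$. The $k$ reserved petals of type (a) lead from $v\in Y_k$ to $k$ vertices of $Y_{k-1}$. From each of these we continue in the same way, until we reach $Y_0$. This gives a subdivision of $F_1(k)$.

Let $s\ge2$, and write $B_i=B_i(F_{s-1}(k),k)$. By induction on $i$, we grow from any $v\in Y_i$ a subdivision of $B_i$ with branch vertices in $Y$, together with a possibly trivial path from $v$ to its root. For $i=0$ we take $v$ itself. For $v\in Y_{i+1}$ we proceed in three steps.
\begin{enumerate}
\item As long as the current vertex is not an apex of step $i$, follow one of its reserved petals of type (b) to a smaller vertex of $Y_{i+1}$. This path ends at an apex $x$, which will be the root.
\item The reserved petals of type (b) at $x$ are $k$ vertices of $T_{s-1}(Y_i^\circ\cap N^-(x))$. From each of them, grow a subdivision of $F_{s-1}(k)$ in the corresponding child context. Every branch vertex $b$ of these subdivisions lies in $N^-(x)$, and we add the edge $xb$.
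\item Every such $b$ also lies in $Y_i^\circ$, so its $k$ reserved petals of type (a) lead to $k$ vertices of $Y_i$. From each of these, grow a path and a subdivision of $B_i$. The petal and the path together join $b$ to the root of that subdivision.
\end{enumerate}
For $i=k$, discarding the initial path leaves the required subdivision of $F_s(k)$.

On a single visit to a vertex, the procedure uses at most one of its requests from each context, and uses each petal of that request at most once. Now run the procedure from $v_0$ in the root context, and suppose that $z$ is the first vertex to be visited twice. Petals lie below their tops, so $z\ne v_0$. Hence $z$ lies in a unique reserved petal, and this petal was used twice. Its top was then visited twice before $z$ was, a contradiction. So we obtain a subdivision $Q$ of $F_t(k)$ in $G^*$, all of whose vertices are at most $v_0$.

\emph{Returning to $G$.} Choose a reserved detour for each new edge whose smaller end is at most $v_0$. These detours lie below $v_0$ and avoid the petals of types (a) and (b), so they avoid $Q$. Apply Observation~\ref{ob:replace}. All vertices that appear are at most $v_0$, so no new edge remains at the end. Thus $G$ contains a subdivision of $F_t(k)$, a contradiction.
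\end{proof}

\subsection{Upper bound}\label{sec:upper}

In this subsection $J$ is an induced subgraph of $G^*$, and all implicit constants depend only on $t,k,\ell$. For $Y\subseteq V(J)$, let $\rho(J,Y)$ be the least number of colors in a coloring of $Y$ with the following property: every path of length at most $\ell$ in $J$ that meets $Y$ has exactly one vertex of highest color among its vertices in $Y$. Thus $\lvr(G)\le\rho(G^*,V)$. We use three simple rules.
\begin{itemize}
\item[(R1)] $\rho(J,X\cup Y)\le\rho(J,X)+\rho(J-X,Y\setminus X)$, as we may give $X$ the higher colors. Also $\rho(J-X,Y\setminus X)\le\rho(J,Y)$.
\item[(R2)] For sets at pairwise distance greater than $\ell$ in $J$, the value of $\rho$ on their union is the maximum of its values on the sets.
\item[(R3)] If every ball of radius $\ell$ in $J$ centered in $Y$ contains at most $m$ vertices of $Y$, then $\rho(J,Y)\le m$, by greedy coloring.
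\end{itemize}

\begin{observation}\label{ob:ball}
If more than $m^\ell$ vertices of $Y$ are within distance $\ell$ of $z$ in $J$, then some vertex within distance $\ell$ of $z$ has an $(m,\ell)$-fan to $Y$ in $J$.
\end{observation}

To see this, take a tree of shortest paths from $z$ to these vertices. If no vertex had $m$ children, the tree would have at most $\sum_{i\le\ell}(m-1)^i\le m^\ell$ vertices.

A set $Y\subseteq V(J)$ is \emph{closed in $J$} if it contains every vertex that has an $f$-fan to $Y$ in $J$. In that case $Y\setminus X$ is closed in $J-X$, for any set $X$. The next lemma reduces the coloring of the vertices near a closed set to the coloring of single neighborhoods. It is here that we use the saturation of $G^*$.

\begin{lemma}\label{lem:local}
Let $H\subseteq S$ be two closed sets in $J$, and let $U$ be the set of vertices of $S\setminus H$ within distance $\ell$ of $H$ in $J$. Suppose that $\rho(J',X)\le b$ whenever $J'$ is an induced subgraph of $J$, the set $X$ is closed in $J'$, and $X\subseteq(S\setminus H)\cap N(a)$ for some $a\in V(J)$. Then $\rho(J-H,U)=O(b+1)$.
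\end{lemma}

\begin{proof}
Let $D_j$ be the set of vertices within distance $j$ of $H$ in $J$. We first show that for $0\le j<\ell$,
\begin{equation}\label{eq:balls}
\text{no vertex outside $D_j$ has an $(f^{j+1},2\ell-j)$-fan to $D_j$ in $J$.}
\end{equation}
For $j=0$ this says that $H$ is closed. Let $j\ge1$, and suppose that $v\notin D_j$ has such a fan. Stop each path at its first vertex in $D_j$, and extend it by one edge into $D_{j-1}$. The new paths are internally disjoint, and by induction they have fewer than $f^j$ different ends. So $f$ of them end at the same vertex $a\in D_{j-1}$. Then $v$ and $a$ are $f$-linked and hence adjacent, which contradicts $v\notin D_j$.

For $1\le j\le\ell$ put $J_j=J-(S\cap D_{j-1})$ and $U_j=S\cap(D_j\setminus D_{j-1})$. By (R1) it suffices to show that $\rho(J_j,U_j)=O(b+1)$ for each $j$. Fix $j$, put $M=f^j$, and call the vertices of $D_{j-1}$ \emph{anchors}. By \eqref{eq:balls}, only an anchor can have an $(M,\ell+1)$-fan to the set of anchors. For an anchor $a$, let $X_a=U_j\cap N(a)$. These sets cover $U_j$, and every vertex lies in fewer than $M$ of them.

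\emph{Each anchor $a$ satisfies $\rho(J_j,X_a)\le b+f$.} If $a\notin S$, then $|X_a|<f$ because $S$ is closed. If $a\in S$, then $a\notin V(J_j)$, and it is enough to check that $X_a$ is closed in $J_j$. Let $v$ have an $f$-fan to $X_a$ in $J_j$. Then $v\in S$, since $S$ is closed. Extending the fan to $a$ shows that $v$ and $a$ are $f$-linked, so $v\in N(a)$ and $v\in D_j$. As $v\in V(J_j)$, it follows that $v\in X_a$.

Say that $z\in V(J_j)$ \emph{sees} an anchor $a$ if $z$ is within distance $\ell$ of $X_a$ in $J_j$.

\emph{Each $z$ sees at most $M(2M)^\ell$ anchors.} Otherwise we can greedily choose more than $(2M)^\ell$ distinct anchors $a_i$ and distinct vertices $u_i\in X_{a_i}$ within distance $\ell$ of $z$ in $J_j$. By Observation~\ref{ob:ball}, some $v\in V(J_j)$ has a $(2M,\ell)$-fan in $J_j$ to the vertices $u_i$. Since $S$ is closed, $v\in S$, and so $v$ is not an anchor. Extend the path that ends at $u_i$ by the edge $u_ia_i$, and then stop it at its first anchor. An anchor is the end of at most two of the resulting paths: one on which it already lay, and one for which it is $a_i$. So $v$ has an $(M,\ell+1)$-fan to the set of anchors, a contradiction.

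Two anchors $a<a'$ \emph{conflict} if some path $P$ of length at most $\ell$ in $J_j$ joins $X_a$ to $X_{a'}$. Let $z$ be the largest vertex of $P$. If $z<a$, then $a'\in W_{\ell+2}(a)$. Otherwise $z\in W_{\ell+1}(a)$, and $z$ sees $a'$. Hence each anchor conflicts with at most $c+cM(2M)^\ell$ larger anchors, and the anchors can be divided into $O(1)$ classes without conflicts. By (R2), the union of the sets $X_a$ over one class needs at most $b+f$ colors. By (R1), $\rho(J_j,U_j)=O(b+1)$.
\end{proof}

Let $h$ be the height function that Proposition~\ref{prop:height} gives for $G^*$, with radius $2R$ and bound $c$. At least $m-c$ paths of an $m$-fan from $v$ have $v$ as their largest vertex. Therefore
\begin{equation}\label{eq:fanheight}
\text{if $v$ has an $m$-fan to vertices of height at least $\alpha$, then } m\le c+2c\cdot2^{h(v)-\alpha}.
\end{equation}
Since $f\ge3c$, it follows that if $S$ is closed in $J$, then so is $\{u\in S:h(u)\ge\alpha\}$ for every $\alpha$.

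\begin{lemma}\label{lem:main}
Let $1\le s\le t$, and let $Y$ be closed in $J$. Suppose that $T_s(Y)=\emptyset$ and that the heights of the vertices of $Y$ lie in an interval of length $L\ge1$. Then $\rho(J,Y)=O(L/\log^{(s-1)}L)$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $Y=Y_0\supseteq\dots\supseteq Y_k=\emptyset$ be the sets of Definition~\ref{def:T}. If $Y_i$ is closed in $J$, then every vertex with an $f$-fan to $Y_i$ in $J$ lies in $Y_i^\circ$. It follows that $Y_i^\circ$ and $Y_{i+1}$ are closed as well, so all these sets are closed in $J$. By (R1),
\[
\rho(J,Y)\le\sum_{i<k}\rho(J-Y_i^\circ,\,Y_i\setminus Y_i^\circ)+\sum_{i<k}\rho(J-Y_{i+1},\,Y_i^\circ\setminus Y_{i+1}).
\]
No vertex of $J-Y_i^\circ$ has an $f$-fan to $Y_i$ in $J$. So each term of the first sum is at most $f^\ell$, by Observation~\ref{ob:ball} and (R3). For $s=1$ the second sum vanishes, and we are done.

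Let $s\ge2$ and fix $i$. Put $J_0=J-Y_{i+1}$ and $S=Y_i^\circ\setminus Y_{i+1}$. Then $S$ is closed in $J_0$, and we have to bound $\rho(J_0,S)$. Put $L'=\lceil(\log L)/(2\ell)\rceil$, so that $1\le L'\le L$. Cover the heights of $S$ by at most $2L/L'$ consecutive \emph{windows} of the form $I=[\alpha,\alpha+L')$. For such a window, let
\[
S_I=\{u\in S:h(u)\ge\alpha\},\qquad H_I=\{u\in S:h(u)\ge\alpha+L'\}.
\]
Both sets are closed in $J_0$. Let $U_I$ be the set of vertices of $S_I\setminus H_I$ within distance $\ell$ of $H_I$ in $J_0$, and let $Z=S\setminus\bigcup_IU_I$. Give the highest colors to $Z$, and then color the sets $U_I$ from the top window downward. By (R1),
\begin{equation}\label{eq:split}
\rho(J_0,S)\le\rho(J_0,Z)+\sum_I\rho(J_0-H_I,U_I).
\end{equation}

\emph{The set $Z$.} Let $z\in Z$ have its height in the window $I$. Every vertex of $Z$ within distance $\ell$ of $z$ belongs to the same window, since otherwise the lower of the two vertices would not be in $Z$. Put $m=f+2c\cdot2^{L'}$, and suppose that there are more than $m^\ell$ such vertices. By Observation~\ref{ob:ball}, some vertex $v$ within distance $\ell$ of $z$ has an $m$-fan to $S_I$ in $J_0$. Then $v\in S$ because $S$ is closed, and $v\in H_I$ by \eqref{eq:fanheight}. This contradicts $z\in Z$. By (R3),
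\[
\rho(J_0,Z)\le m^\ell=O(2^{\ell L'})=O(\sqrt L).
\]

\emph{The sets $U_I$.} We check the hypothesis of Lemma~\ref{lem:local} for the sets $H_I\subseteq S_I$ in $J_0$. Let $a\in V(J_0)$, and let $X\subseteq(S_I\setminus H_I)\cap N(a)$ be closed in an induced subgraph $J'$ of $J_0$. Put $X'=X\cap N^-(a)$ and $T=T_{s-1}(X')$.

Suppose that $|T|\ge f$. Then $a$ has $f$ neighbors in $S$, so $a\in S\subseteq Y_i^\circ$. By the monotonicity of $T_{s-1}$, the vertex $a$ is an apex of step $i$. This is impossible, because $a\notin Y_{i+1}$. Hence $|T|<f$, and the set $E=(X\setminus X')\cup T$ has at most $c+f$ vertices.

The set $X\setminus E=X'\setminus T$ is closed in $J'-E$, and its heights lie in $I$. Also $T_{s-1}(X'\setminus T)$ is contained in both $T$ and $X'\setminus T$, so it is empty. Give the vertices of $E$ distinct high colors and apply the induction hypothesis to $X\setminus E$. This shows that
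\[
\rho(J',X)\le c+f+O(L'/\log^{(s-2)}L').
\]
Lemma~\ref{lem:local} now gives $\rho(J_0-H_I,U_I)=O(L'/\log^{(s-2)}L')$.

Substituting into \eqref{eq:split} and using $L'=\Theta(\log L)$, we get
\[
\rho(J_0,S)=O\left(\sqrt L+\frac L{L'}\cdot\frac{L'}{\log^{(s-2)}L'}\right)=O\left(\frac L{\log^{(s-1)}L}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The set $V$ is closed in $G^*$, and $T_t(V)=\emptyset$ by Lemma~\ref{lem:extract}. Lemma~\ref{lem:main} with $L=\log_2(2n)$ gives $\lvr(G)\le\rho(G^*,V)=O(\log n/\log^{(t)}n)$.
\end{proof}

\subsection{Lower bound}

The argument follows those of \cite{KNS15} for trees and of \cite{BDJM20} for bounded treewidth. We include it because the graphs $F_t(k)$ differ from the ones used there.

\begin{lemma}\label{lem:lower}
Fix $t\ge1$. For every $q\ge1$ there is a graph $A_t(q)$, contained in $F_t(k)$ for all large $k$, such that $\us(A_t(q))>q$ and $\log|V(A_t(q))|=O(q\log^{(t)}q)$.
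\end{lemma}

\begin{proof}
In a us-coloring with $q$ colors, a vertex that has $q+1$ neighbors of color at least $b$ must have color greater than $b$, because two of these neighbors share a color.

Let $A_1(q)$ be the complete $(q+1)$-ary tree of height $q$. In a us-coloring with $q$ colors, a vertex $i$ levels above the leaves would have color greater than $i$, which is impossible at the root. This tree has at most $(q+2)^q$ vertices.

To pass from $t$ to $t+1$, put $g=\lceil\log q\rceil$, $m=\lceil q/g\rceil$, $A=A_t(g)$ and $B_i=B_i(A,q+1)$. Let $A_{t+1}(q)=B_m$, which is contained in $F_{t+1}(k)$ for large $k$. We claim that in any us-coloring of $B_i$ with $q$ colors, the root has color greater than $ig$. This is clear for $i=0$. In $B_{i+1}$, every vertex of the $q+1$ copies of $A$ next to the root has $q+1$ neighbors of color greater than $ig$, so its own color is greater than $ig$. Each copy uses at least $g$ colors, and so it has a vertex of color at least $(i+1)g$. Hence the root has color greater than $(i+1)g$. For $i=m$ the claim shows that $q$ colors do not suffice.

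Finally, $|V(B_{i+1})|\le(q+2)^2|V(A)|\,|V(B_i)|$, and therefore
\[
\log|V(B_m)|=O\Big(\frac qg\big(\log q+g\log^{(t)}g\big)\Big)=O(q\log^{(t+1)}q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $n$, take $q=\lfloor\varepsilon\log n/\log^{(t+1)}n\rfloor$ with a small constant $\varepsilon>0$. Then $q\log^{(t)}q\le\varepsilon\log n$, so $A_t(q)$ has at most $n$ vertices.
\end{proof}

\begin{remark}\label{rem:sharp}
The graphs $A_t(q)$ have treewidth at most $t$, so they are $t$-degenerate and form a family of bounded expansion. Hence for $\ell\in\{2,3\}$ the first bound of Theorem~\ref{thm:be} is tight for every $s\ge2$.

The number of logarithms in that theorem also has to depend on $\ell$. Subdivide each edge of each graph $\Gamma$ exactly $6\,\mathrm{tw}(\Gamma)$ times, where $\mathrm{tw}$ denotes treewidth. The resulting family $\cG$ has bounded expansion \cite{GKR18}. By Theorem~\ref{thm:lower} and Proposition~\ref{prop:subdiv}, for every $t$ we have $\lvr(\cG,n)=\Omega(\log n/\log^{(t+1)}n)$ when $\ell=4(6t+1)$.
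\end{remark}

\section{Nowhere Dense Graph Families}

The degenerate graphs of large us-number in \cite{KNS15} contain short subdivisions of large cliques. When all values of $\ell$ are considered together, such subdivisions are the only cause of polynomial growth.

\begin{theorem}\label{thm:nd}
Let $\cG$ be a family closed under subgraphs. If $\cG$ is nowhere dense, then $\lvr(\cG,n)\le n^{o(1)}$ for every fixed $\ell$. Otherwise, $\lvr(\cG,n)=\Omega(\sqrt n)$ for some $\ell$.
\end{theorem}

\begin{proof}
It suffices to consider $\ell\ge2$. The second bound of Theorem~\ref{thm:be} gives
\[
\lvr(G)=O\big(\wcol_{2\ell+1}(G)^4\log n\big)
\]
for every graph $G$ on $n$ vertices. If $\cG$ is nowhere dense, this is at most $n^{o(1)}$ by Theorem~\ref{thm:ndwcol}. Otherwise there is a $p$ such that $\cG$ contains a $p$-short subdivision of $K_m$ for every $m$. Such a subdivision has at most $pm^2$ vertices. By Proposition~\ref{prop:subdiv}, its $3p$-vr-number is at least $\rn{1}(K_m)=m$.
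\end{proof}

\end{document}
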